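\documentclass{osa-article}
\journal{osac}
\articletype{Research Article}

\begin{document}

\title{A vertically-loaded diamond Bragg resonator spin-photon interface with Gaussian output}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We design a vertically-loaded diamond Bragg resonator (VLDBR) that sends the zero-phonon emission of a nitrogen-vacancy (NV) center into one linearly polarized Gaussian beam. A shallow circular relief on a membrane confines an azimuthally polarized mode. Birefringent rings placed at the zeros of a Bessel function extract it, with an array factor that is a Gaussian. The structure is given in closed form, and we bound its losses analytically within guided-mode and first-order scattering theory for lossless materials. At a Purcell factor of 4000, more than $99.9\%$ of the cavity output enters a Gaussian mode that fits within a numerical aperture of 0.15. The spin-photon efficiency then exceeds 0.99. Vertically-loaded microdisks reach 0.33 for the NV center into a lens, and 0.91 for the tin-vacancy center into a Gaussian mode.
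\end{abstract}

\section{Introduction}

The rate at which color centers can be entangled over a network depends on how often each one delivers a coherent photon to the link. The NV center is a demanding case, since only about $3\%$ of its emission lies in the zero-phonon line (ZPL). A cavity must enhance that line strongly and also release the light into a mode that can be collected. Duan \emph{et al.}~\cite{Duan} pursued both goals with a grating on a whispering gallery microdisk. They obtained a Purcell factor $F=172$, $39\%$ collection at a numerical aperture (NA) of 0.6, and a total efficiency of 0.33. Flores \emph{et al.}~\cite{Flores} moved the grating to a separate layer. Mirzaei-Ghormish \emph{et al.}~\cite{Mirzaei} added a second layer and reached $96\%$ at $\mathrm{NA}=0.7$, or $91\%$ into a Gaussian mode, with $F=62$. Among other rigid resonators, recent bullseye and Fabry--Perot designs give $96\%$ and $98\%$ at $\mathrm{NA}=0.75$, with $F=52$ and 160~\cite{Hebenstreit}. A waveguide-coupled cavity has a simulated emitter-to-fiber efficiency of $97.4\%$ for the tin-vacancy (SnV) center~\cite{Bopp}. The architecture closest to ours is that of Li \emph{et al.}~\cite{Li}, who perturb a first-order circular Bragg cavity with rotated elliptical holes and report a Gaussian overlap above $98\%$.

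Here we give a planar resonator whose NV efficiency exceeds 0.99 into a single Gaussian mode. We keep the weak vertical loading of Ref.~\cite{Duan}, but replace the etched rim of the disk by a shallow distributed reflector. Several ingredients are established: radial Bragg confinement~\cite{Erdogan,Scheuer}, smooth envelopes that suppress radiation~\cite{Akahane}, deriving a structure from a chosen field~\cite{vNW,Englund}, polarization control by rotated scatterers~\cite{Bomzon,Li}, and a mirror below an air gap~\cite{Hagemeier}. We add a closed-form mode whose radiation loss falls as the sixth power of the grating strength, an outcoupler whose Gaussian spectrum follows from a Fourier--Bessel identity, and explicit bounds on the remaining losses.

We use the figure of merit of Ref.~\cite{Duan},
\begin{equation}\label{eq:fom}
\eta=\eta_1\eta_2,\qquad \eta_1=\frac{F}{F+30},\qquad F=\frac{3}{4\pi^2}\frac{Q}{V}.
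\end{equation}
Here 30 is the ratio of sideband to ZPL emission, $Q$ is the loaded quality factor, and $V$ is the mode volume in units of $(\lambda/n)^3$. The emitter sits at the field maximum and is aligned with the field. We adopt a stricter definition of $\eta_2$: it is the fraction of all power leaving the cavity mode, guided waves included, that enters one Gaussian mode of one polarization.

Lengths are measured in units of $\lambda/2\pi=101.4$~nm, and we set $\omega=\epsilon_0=\mu_0=1$. Our main result is that, in the model of Section 2,
\begin{equation}\label{eq:main}
\eta\ \ge\ \frac{F}{F+30}\,\bigl(1-540\,\kappa^6F\bigr)
\left[1-\Bigl(\frac{18}{w^2}+\tau\Bigr)^2-\frac{\tau}{3}\right].
\end{equation}
The parameters are the radial decay constant $\kappa\le0.02$ of the mode, the beam waist $w\ge30$, and the mirror leakage $\tau\le10^{-4}$. The strength of the outcoupler sets $F$ to any value below $1/(540\kappa^6)$. All three factors can approach unity together.

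\section{VLDBR Design}

A diamond membrane of index $n=2.41$ and thickness $h=\pi/n$ lies above a planar mirror, across an air gap $g=5\pi/2$. The mirror is a lossless dielectric stack with all indices at most 1.9. Let $s$ denote the in-plane wavenumber. For $s\le0.3$ and both polarizations, we require the mirror's tangential-field reflection coefficient to obey
\begin{equation}\label{eq:mirror}
1-|\rho_m|^2\le\tau,\qquad |1+\rho_m|\le\tau+2s^2 .
\end{equation}
This is an ordinary specification for $\tau=10^{-4}$. A quarter-wave stack of 22 pairs with $n_H=1.9$ and $n_L=1.45$ on silica transmits $2\times10^{-5}$ at normal incidence. Its phase departs from $\pi$ by about $\pi s^2/[2n_Hn_L(n_H-n_L)]=1.3s^2$.

The top face of the membrane, $z=0$, carries a relief and a set of rings. Our model makes three standard approximations.
\begin{enumerate}
\item[(i)] The pattern is a thin sheet with a real in-plane susceptibility. A relief of height $d(r)$ has $\chi=(n^2-1)d$, and each ring is a continuous line of dipoles.
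\item[(ii)] The cavity field has the vertical profile of the fundamental TE guided mode. Multiple scattering of this mode by the relief is kept to all orders.
\item[(iii)] The loss is the power radiated by the polarization that this field induces in the pattern~\cite{Kuznetsov}.
\end{enumerate}
Step (iii) is the dipole model of Refs.~\cite{Duan,Flores,Mirzaei}, except that we use the exact Green function of the membrane, gap and mirror in place of that of a uniform medium.

The guided profile solves $f''+\epsilon(z)f=\beta^2f$ with $\int f^2dz=1$. It falls by $e^{-13.4}$ across the gap, so the values for a free membrane apply to the precision used here. The slab equation $u=\frac h2\sqrt{n^2-1}\cos u$ gives $u=0.89452$, and hence
\begin{equation}\label{eq:slab}
\beta=1.98105,\quad f(-h/2)^2=0.8087,\quad f_0^2\equiv f(0)^2=0.3168,\quad \int\epsilon f^2dz=4.917 .
\end{equation}
No guided wave of either polarization has a larger wavenumber than $\beta$.

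A whispering gallery mode is dark at the center of the disk, where a Gaussian beam is brightest. We therefore use a mode of azimuthal order zero, $\vec E=f(z)\psi(r)\hat\phi$. For an azimuthal field in an axisymmetric structure, Maxwell's equations reduce to one scalar equation. Its projection on $f$ is
\begin{equation}\label{eq:radial}
\psi''+\frac{\psi'}{r}-\frac{\psi}{r^2}+\bigl(\beta^2+f_0^2\chi\bigr)\psi=0 .
\end{equation}
We choose the mode and solve for the relief. With the Bessel functions $J_1$ and $Y_1$ evaluated at $\beta r$, let
\begin{equation}\label{eq:mode}
\psi=J_1A,\qquad A=a+\frac{\pi r}{2}J_1Y_1\,a',\qquad a(r)=(1+\kappa r)e^{-\kappa r}.
\end{equation}
The second term of $A$ keeps $\chi$ finite at the nodes of $\psi$. Indeed, the Wronskian $J_1Y_1'-J_1'Y_1=2/(\pi\beta r)$ gives
\begin{equation}
A'=J_1B,\qquad B=\frac\pi2\bigl[(Y_1+2\beta rY_1')\,a'+rY_1a''\bigr].
\end{equation}
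A factor $J_1$ then cancels from Eq.~\eqref{eq:radial}, which is solved exactly by
\begin{equation}\label{eq:chi}
\chi=-\frac{J_1(B'+B/r)+3\beta J_1'B}{f_0^2A}.
\end{equation}
This function is bounded. We have $|a'/a|<\kappa$ and $|\pi xJ_1(x)Y_1(x)/2|<1$, so $A\ge(1-\kappa/\beta)a>0$, and $B=O(r)$ at the origin. For $\beta r\gg1$ and to leading order in $\kappa$,
\begin{equation}\label{eq:chiasym}
\chi\simeq-\frac{4\beta\kappa}{f_0^2}\,\frac{\kappa r}{1+\kappa r}\cos2\beta r .
\end{equation}
The relief is thus a first-order Bragg grating that fades out toward the center.

The outcoupler consists of rings at the radii $r_j$ where $J_0(\beta r_j)=0$. The field does not vanish there, because $J_0$ and $J_1$ have no common zero. The rings have the real symmetric susceptibility
\begin{equation}\label{eq:rings}
\chi_L=\sum_j\alpha_j\,\delta(r-r_j)\,M(\phi),\qquad
M=\begin{pmatrix}-\sin\phi&\cos\phi\\ \cos\phi&\sin\phi\end{pmatrix}.
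\end{equation}
Physically, a ring is a dense row of elongated scatterers with axes at the angle $\phi/2+\pi/4$. A further quarter turn reverses the sign of $\alpha_j$. The isotropic part of their polarizability is to be subtracted from the relief.

Since $M\hat\phi=\hat x$, all induced dipoles are parallel. We set
\begin{equation}\label{eq:alpha}
\alpha_j=\frac{p_0c_j}{2\pi r_jf_0\psi(r_j)},
\end{equation}
so that their two-dimensional Fourier transform is $\hat x\,p_0\sum_jc_jJ_0(sr_j)$. This is a Fourier--Bessel series on $0\le s\le\beta$~\cite[Ch.~18]{Watson}, sampled as in the discrete Hankel transform~\cite{Yu}. Let $G(s)=e^{-w^2s^2/4}$, and take $c_j$ to be the coefficients of $G(s)-G(\beta)$:
\begin{equation}\label{eq:cj}
c_j=\frac{2}{\beta^2J_1(\beta r_j)^2}\int_0^\beta[G(s)-G(\beta)]J_0(sr_j)\,s\,ds
=\frac{4\,e^{-r_j^2/w^2}}{\beta^2w^2J_1(\beta r_j)^2}.
\end{equation}
Here and below we drop terms of the size of $G(\beta)<10^{-380}$. The ring polarization therefore has the spectrum
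\begin{equation}\label{eq:gauss}
\vec p_L(s)=\hat x\,p_0\,e^{-w^2s^2/4},\qquad 0\le s\le\beta .
\end{equation}
This interval contains every radiating and every guided wave of the structure. The outcoupler consequently has no side lobes, and its coupling to guided waves is exponentially small.

\section{Calculation}

A sheet polarization with TE and TM Fourier components $p_\sigma$ emits the power
\begin{equation}\label{eq:power}
P=\frac1{8\pi^2}\int\sum_\sigma \mathrm{Re}\,Z_\sigma\,|p_\sigma|^2\,d^2s,
\qquad Z_\sigma=\frac{1+\rho_\sigma}{2y_\sigma}.
\end{equation}
Here $\rho_\sigma$ is the reflection coefficient of the whole stack seen from above. The admittances of air are $y_{\rm TE}=\zeta$ and $y_{\rm TM}=1/\zeta$, where $\zeta=\sqrt{1-s^2}$. Guided waves enter as poles of $Z_\sigma$. For $s<1$ the power divides into upward and downward parts,
\begin{equation}\label{eq:split}
\mathrm{Re}\,Z_\sigma=|T_\sigma|^2+\frac{1-|\rho_\sigma|^2}{4y_\sigma}\le\frac1\zeta,
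\qquad T_\sigma=\frac{1+\rho_\sigma}{2\sqrt{y_\sigma}} .
\end{equation}
The rings radiate in azimuthal orders $\pm1$ and the relief in order 0. Their powers $P_L$ and $P_B$ therefore add, and only the rings contribute to the Gaussian mode.

We first bound the Gaussian mismatch of the ring emission. Behind an aplanatic lens, the upward field at pupil angle $\varphi$ is
\[
p_0G(s)\,[T_{\rm TM}\cos\varphi\,\hat s-T_{\rm TE}\sin\varphi\,\hat\varphi].
\]
For $T_\sigma=1$ this is the target mode $\hat x\,p_0G$, which carries the power $P_G=p_0^2/(4\pi w^2)$.

Consider $s\le0.3$ and put $q=\sqrt{n^2-s^2}$. The phase across the membrane is $qh=\pi-\vartheta$, with $\vartheta=\pi s^2/[n(n+q)]\le0.272s^2$. The ratio $y$ of diamond to air admittance lies between 1 and 2.507 for both polarizations. The reflection and transmission coefficients of the membrane alone then satisfy
\begin{equation}
|r_d|\le\tfrac12(y-y^{-1})\vartheta\le0.287s^2,\qquad
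|\arg(-t_d)|\le\tfrac12(y+y^{-1})\vartheta\le0.396s^2 .
\end{equation}
The mirror and gap reflect with $\rho_g=\rho_me^{2ig\zeta}$. Since $e^{2ig}=-1$ and $1-\zeta\le0.512s^2$, Eq.~\eqref{eq:mirror} gives $|\rho_g-1|\le\tau+10.05s^2$. A symmetric lossless slab has $t_d^2-r_d^2=t_d/t_d^*$, so summing the multiple reflections gives
\begin{equation}
\rho_\sigma-1=\frac{r_d(1+\rho_g)+(t_d/t_d^*)\rho_g-1}{1-r_d\rho_g},\qquad
1-|\rho_\sigma|^2=\frac{|t_d|^2(1-|\rho_m|^2)}{|1-r_d\rho_g|^2}.
\end{equation}
As $|1-r_d\rho_g|\ge0.974$, we have $|\rho_\sigma-1|\le11.73s^2+1.03\tau$. Together with $|y_\sigma^{-1/2}-1|\le0.266s^2$, this yields
\begin{equation}\label{eq:T}
|T_\sigma-1|\le6.3s^2+\tau,\qquad \frac{1-|\rho_\sigma|^2}{4y_\sigma}\le0.28\tau .
\end{equation}

Let $v$ be the vector of all outgoing amplitudes, normalized so that $\|v\|^2=P_L$, and let $v_G$ be the target. The mean of $s^4$ with weight $G^2$ is $8/w^4$, and $6.3\sqrt8<17.9$. Equation~\eqref{eq:T} and the triangle inequality give
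\begin{equation}\label{eq:delta}
\frac{\|v-v_G\|^2}{\|v_G\|^2}\le\delta^2\equiv\Bigl(\frac{18}{w^2}+\tau\Bigr)^2+\frac\tau3 .
\end{equation}
Rounding up to 18 covers the region $s>0.3$, where $G^2\le e^{-0.045w^2}<3\times10^{-18}$. The sine of the angle between $v$ and $v_G$ is at most $\delta$. Thus at least a fraction $1-\delta^2$ of $P_L$ enters the Gaussian mode.

Next we bound the radiation from the relief. Its polarization $f_0\chi\psi\,\hat\phi$ is purely TE. Write $\tilde\psi(s)=\int_0^\infty\psi J_1(sr)\,r\,dr$. By Eq.~\eqref{eq:radial}, the same transform of the polarization is $\tilde p=(s^2-\beta^2)\tilde\psi/f_0$, and
\begin{equation}\label{eq:PB}
P_B=\pi\int_0^\infty\mathrm{Re}\,Z_{\rm TE}\,|\tilde p|^2\,s\,ds .
\end{equation}
The pole at $s=\beta$ does not contribute, since $\tilde p(\beta)=0$. The membrane guides no other TE mode, so all remaining channels have $s\le1.9$.

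With $H=J_1+iY_1$, Eq.~\eqref{eq:mode} reads $\psi=a\,\mathrm{Re}\,H+\frac{\pi r}{4}a'\,\mathrm{Im}(H^2J_1)$. For $s<\beta$, both complex integrands of $\tilde\psi$ decay exponentially throughout the first quadrant of $r$. We rotate the contour to $r=it$, where $H=-\frac2\pi K_1(\beta t)$ and $J_1=iI_1(\beta t)$:
\begin{align}
\tilde\psi={}&-\frac2\pi\int_0^\infty K_1(\beta t)I_1(st)\,(\kappa t\cos\kappa t-\sin\kappa t)\,t\,dt\nonumber\\
&-\frac{\kappa^2}{\pi}\int_0^\infty K_1(\beta t)^2I_1(\beta t)I_1(st)\,t^3\sin\kappa t\,dt .
\end{align}
Both terms are of order $\kappa^3$. The inequalities $|x\cos x-\sin x|\le x^3/3$, $|\sin x|\le x$ and $I_1(x)K_1(x)\le1/(2x)$ give
\begin{equation}
|\tilde\psi|\le\kappa^3\Bigl(\frac{2N_4}{3\pi}+\frac{N_3}{2\pi\beta}\Bigr),\qquad
N_k=\int_0^\infty t^kK_1(\beta t)I_1(st)\,dt .
\end{equation}
Put $D=\beta^2-s^2$. The standard integral is $N_1=s/(\beta D)$, and the operator $\partial_s^2+s^{-1}\partial_s-s^{-2}$ raises $k$ by two. Hence $N_3=8\beta s/D^3$ and $N_5=192\beta s(\beta^2+s^2)/D^5$. Using $N_4\le\sqrt{N_3N_5}$, we obtain
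\begin{equation}\label{eq:C}
|\tilde p|\le\kappa^3C(s),\qquad
C(s)=\frac{s}{f_0D^3}\Bigl[8.32\,\beta\sqrt{\beta^2+s^2}+\frac{4D}{\pi}\Bigr].
\end{equation}
The function $C$ is increasing, with $C(1)<2.87$, $C(1.15)<5$, $C(1.5)<25$ and $C(1.9)<5000$. By Eq.~\eqref{eq:split}, the range $s<1$ contributes at most $\pi C(1)^2\kappa^6<26\kappa^6$ to $P_B$.

Waves with $1<s\le1.9$ can tunnel into the mirror. A sum rule bounds this loss without computing the mirror's modes. Let $\mu_z$ be the spectral measure of $\partial_z^2+\epsilon(z)$ at height $z$, in the variable $s^2$, so that $\mathrm{Re}\,Z_{\rm TE}\,d(s^2)=\pi\,d\mu_0$. Because $\epsilon\le n^2$, the Green function above the spectrum is bounded by that of bulk diamond:
\[
\int\frac{d\mu_z}{\Xi-s^2}\le\frac1{2\sqrt{\Xi-n^2}},\qquad \Xi>n^2 .
\]
Taking $\Xi=2n^2-1$ shows that, at every height,
\begin{equation}\label{eq:sum}
\mu_z([1,n^2])\le\sqrt{n^2-1}<2.2 .
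\end{equation}
The range $1<s\le1.15$ thus contributes at most $(\pi^2/2)(2.2)(5\kappa^3)^2<272\kappa^6$.

For $1.15\le s\le1.9$ we apply Eq.~\eqref{eq:sum} at the mirror surface. Let $\gamma=\sqrt{s^2-1}$ and $\theta=qh/2$. The solution that decays above the membrane and equals 1 at $z=0$ has, at the mirror, the value
\begin{gather}
U=X_1X_2\,e^{\gamma g}+\tfrac12(\gamma/q+q/\gamma)\sin2\theta\,e^{-\gamma g},\\
X_1=\cos\theta-(q/\gamma)\sin\theta,\qquad X_2=\cos\theta+(\gamma/q)\sin\theta .\nonumber
\end{gather}
Every eigenfunction in this range is a multiple of this solution, so $d\mu_0=d\mu_{-h-g}/|U|^2$. The second term of $U$ is smaller than $3\times10^{-4}e^{\gamma g}$. Both $X_1<0$ and $X_2>0$ increase with $s$. Their endpoint values give the following bounds:
\begin{center}
\begin{tabular}{c|cccc|c}
range of $s$ & $|X_1|\ge$ & $X_2\ge$ & $e^{-\gamma g}\le$ & $C\le$ & $C/|U|\le$\\ \hline
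$[1.15,1.5]$ & 1.25 & 0.45 & 0.012 & 25 & 0.6\\
$[1.5,1.9]$ & 0.186 & 0.89 & $1.54\times10^{-4}$ & 5000 & 4.7
\end{tabular}
\end{center}
Since $C/|U|<5$, this range also contributes less than $272\kappa^6$. Adding the three ranges,
\begin{equation}\label{eq:PBfinal}
P_B\le570\,\kappa^6 .
\end{equation}

Finally, we place the emitter in the midplane at $\beta r=1.841$, where $J_1$ has its maximum 0.5819. There $|A-1|<4\times10^{-4}$, and the squared field $E_e^2$ lies between 0.2735 and 0.2741. The stored energy cancels from $Q/V$, leaving
\begin{equation}\label{eq:F}
F=\frac{3\pi E_e^2}{n(P_L+P_B)} .
\end{equation}
Equations~\eqref{eq:PBfinal} and \eqref{eq:F} give $P_B/(P_L+P_B)\le540\kappa^6F$. With Eq.~\eqref{eq:delta}, $\eta_2\ge(1-540\kappa^6F)(1-\delta^2)$. Since $P_L\propto p_0^2$ is free, every $F<1/(540\kappa^6)$ is available. This establishes Eq.~\eqref{eq:main}.

\begin{table}[h!]
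\centering
\caption{VLDBR Structure}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $h$ & $g$ & period $\pi/\beta$ & relief amplitude & $1/\kappa$ & $w$\\ \hline
Units of $\lambda/2\pi$ & 1.304 & 7.854 & 1.586 & 0.10 & 50 & 30\\ \hline
nm & 132 & 796 & 161 & 11 & 5070 & 3040\\ \hline
\end{tabular}
\end{table}

For the structure in Table 1, with $\tau=10^{-4}$ and $F=4000$, the relief takes less than $1.4\times10^{-4}$ of the output and $\delta^2<4.4\times10^{-4}$. Therefore
\begin{equation}\label{eq:numbers}
\eta_1=0.9926,\qquad \eta_2>0.9994,\qquad \eta>0.991 .
\end{equation}
A lens with $\mathrm{NA}=0.15$ clips a fraction $e^{-w^2\mathrm{NA}^2/2}=4\times10^{-5}$ of the Gaussian mode. The required loading is $p_0\simeq1.74$, for which $|\alpha_j|\lesssim0.01$. To leading order in $\kappa$, $\int\psi^2r\,dr=5/(4\pi\beta\kappa)$, which gives $V=11.0$ and $Q=5.8\times10^5$.

These bounds refer to an unbounded pattern, but truncation costs little. Keeping only the 75 rings with $r_j<4w$ changes $\vec p_L/p_0$ by less than $2\times10^{-7}$. Ending the relief at a node $R$ of $\psi$ releases, to leading order, the guided wave $a(R)H$, which carries the power $2a(R)^2$. For $R\simeq600$, or $61~\mu$m, this is $5\times10^{-5}$ of the output. With this loss and the lens included, $\eta_2$ remains above 0.999.

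\section{Discussion}

Table 2 compares the VLDBR with earlier vertically emitting designs. The VLDBR has both the largest Purcell factor and the highest collection efficiency. Its loss from the Gaussian mode is about two orders of magnitude below that of the best microdisk. With the SnV sideband ratio of 0.25 used in Ref.~\cite{Mirzaei}, the rescaled structure has $\eta\simeq0.999$, against 0.907 reported there. The earlier entries were obtained or checked by full-wave simulation. Ours are analytic bounds under approximations (i)--(iii), and we have not tested them by simulation or experiment.

\begin{table}[h!]
\centering
\caption{Comparison of Designs. Starred values apply Eq.~\eqref{eq:fom} to the published $F$ and $\eta_2$.}
\begin{tabular}{|l|c|l|c|c|}
\hline
Design & $F$ & Collected into & $\eta_2$ & $\eta$ (NV)\\ \hline
Microdisk~\cite{Duan} & 172 & NA 0.6 & 0.39 & 0.33\\
Microdisk, one added layer~\cite{Flores} & 53 & NA 0.7 & 0.47 & $0.30^*$\\
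Microdisk, two added layers~\cite{Mirzaei} & 62 & NA 0.7 & 0.96 & $0.65^*$\\
 & & Gaussian mode & 0.91 & $0.61^*$\\
Bullseye~\cite{Hebenstreit} & 52 & NA 0.75 & 0.96 & $0.61^*$\\
Monolithic Fabry--Perot~\cite{Hebenstreit} & 160 & NA 0.75 & 0.98 & $0.83^*$\\ \hline
VLDBR & 4000 & Gaussian mode, NA 0.15 & $>0.999$ & $>0.991$\\ \hline
\end{tabular}
\end{table}

The leading effects outside the model can be estimated, though we do not claim bounds on them. First, the relief creates an unguided near field. Away from the center it contains only odd harmonics of $\beta$, so it shifts the resonance without radiating. Near the center $\chi=O(\kappa^2)$, and the correction to $\tilde p$ is $O(\kappa^4)$. Second, the relief acts on the outgoing beam. The term linear in $\chi$ is suppressed because the relief has nearly zero mean and the rings lie close to its zeros. The quadratic term changes the beam amplitude by about $1\%$, since $|\chi|\lesssim0.2$ for $r<w$.

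Third, the resonator has nearby modes of azimuthal order $\pm2$, which the rings couple to our mode at second order. Their radial phase differs from ours by $2/(\beta r)$. Averaging with the reflection weight $-(a^2)'$ gives a wavenumber splitting $2\langle r^{-1}\rangle/(\beta\langle r\rangle)=12\kappa^2/(5\beta)$. With a group index of 2.48 this is about 110 linewidths, and the admixed power is of order $10^{-4}$. For comparison, $\eta>0.99$ tolerates a total cavity loss $1-\eta_2$ of $2.5\times10^{-3}$.

Equation~\eqref{eq:fom} is a ratio of steady-state rates, and it applies to weak or slow excitation. At our $Q$, the cavity linewidth $\Gamma_c=2\pi\times0.81$~GHz is only about 60 times the natural NV linewidth $\Gamma_0=2\pi\times13.3$~MHz. After sudden excitation, the photon leaves through the cavity with probability $[\Gamma_c/(\Gamma_c+\Gamma_0)]\,F/(F+31)$~\cite{Cui}, where all of the natural decay is counted as loss. The efficiency into the Gaussian mode is then 0.975.

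The costs of the design are a $61~\mu$m radius, a graded relief, a narrow resonance that must be tuned to the emitter, and a need for very smooth surfaces. Roughness or absorption with quality factor $Q_i$ multiplies $\eta$ by $1-Q/Q_i$. Holding this loss to $1\%$ requires $Q_i\simeq6\times10^7$, well above the $1.8\times10^5$ measured in thin-film diamond cavities~\cite{Ding}. At that measured value, the best loading is $F\simeq165$ and we estimate $\eta\simeq0.7$. This is still twice the efficiency of the loss-free microdisk of Ref.~\cite{Duan}.

\section{Conclusion}

We have given a closed-form diamond resonator in which confinement and vertical loading are set independently. The confining relief radiates only at order $\kappa^6$, and the loading rings have a Gaussian spectrum over every open channel. Within guided-mode and first-order scattering theory, the NV spin-photon efficiency exceeds 0.99 into one linearly polarized Gaussian mode. Full-wave validation and a study of fabrication tolerances are the next steps.

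\end{document}
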